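\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\tM}{\widetilde M}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{HARMONIC BLOW-UPS OF A SYMPLECTIC MANIFOLD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every closed symplectic manifold of dimension at least six is shown to have an iterated blow-up on which the hard Lefschetz theorem holds in all degrees except possibly the first. What is left in degree one is an invariant of the fundamental group. This characterizes, up to blow-up, the manifolds satisfying the Brylinski conjecture. In particular, the conjecture becomes true for every simply connected manifold after blowing up. The effect on the symplectic spectral sequence is also described.
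\end{abstract}

Let $(M,\Omega)$ be a closed connected symplectic manifold of dimension $2n$ and let $\omega=[\Omega]$. For $0\le k\le n$ call
\[
\kappa_k(M)=\dim\ker\bigl(\omega^{n-k}\colon H^k(M)\to H^{2n-k}(M)\bigr)
\]
the $k$-th \emph{defect} of $M$. Brylinski \cite{Bry} conjectured that $M$ is always \emph{harmonic}, i.e., that each cohomology class contains a form annihilated both by $d$ and by the symplectic codifferential. By a theorem of Mathieu \cite{Mat} (see also \cite{Yan}) this holds exactly when all defects vanish, so the conjecture is false. Di Pietro and Vinogradov \cite{DV} posed the problem of characterizing harmonic manifolds and gave a criterion in terms of their symplectic spectral sequence.

Here the problem is solved up to blow-up, and the answer depends on the fundamental group alone. \emph{If $n\ge3$, symplectic blow-ups remove all defects $\kappa_k$, $k\ne1$, and bring $\kappa_1$ down to the least value that $\pi_1(M)$ allows} (Theorem \ref{main}). So $M$ has a harmonic blow-up as soon as some harmonic manifold has the same fundamental group (Theorem \ref{bry}).

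Blow-ups were first used to create defects \cite{McD}. It was Cavalcanti \cite{Cav} who found that they can also lower them, and who obtained in this way non-formal harmonic manifolds; see also \cite{FMU}. His reduction works in degrees one and two for a surface, and in degree $\dim Z$ for a harmonic centre $Z$ on which a class of the kernel does not vanish. Three things are added below: a reduction in every odd degree, a correction of the parity of Betti numbers, and a proof that the required centres exist in every symplectic manifold. The centres are projections to $M$ of submanifolds of $M\times B$. The auxiliary factor $B$ supplies cohomology classes which $M$ itself may lack.

\section{Notations and preliminaries}

All manifolds are closed and connected. Homology and cohomology have real coefficients unless stated otherwise, and $b_k$ denotes the $k$-th Betti number. Pull-backs of $\omega$ are again written $\omega$.

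The \emph{Lefschetz form} on $H^k(M)$ is
\[
Q^k(a,b)=\int_M ab\,\omega^{n-k}.
\]
Its radical $N^k$ has dimension $\kappa_k$, and $\kappa_0=\kappa_n=0$. In view of Mathieu's theorem, ``harmonic'' will mean that all $Q^k$ are nondegenerate. Equivalently, multiplication by $\omega$ and the grading extend to an action of $\mathfrak{sl}_2$ on $H^*(M)$. Hence products of harmonic manifolds are harmonic. For odd $k$ the form $Q^k$ is skew, so that
\begin{equation}\label{parity}
\kappa_k\equiv b_k \pmod 2 .
\end{equation}
In particular, the Betti numbers of odd degree of a harmonic manifold are even.

The following invariant goes back to Johnson and Rees \cite{JR}; see also \cite{Gom}.

\begin{definition}
Let $\pi$ be a finitely presented group. Its \emph{defect} $\kappa(\pi)$ is the least nullity of the skew forms $(a,b)\mapsto\langle ab,c\rangle$ on $H^1(\pi)$, where $c$ runs over $H_2(\pi)$.
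\end{definition}

If $\pi=\pi_1(M)$, then $H^1(\pi)=H^1(M)$ and $H_2(M)\to H_2(\pi)$ is onto. So one may let $c$ run over $H_2(M)$ instead. The choice $c=\omega^{n-1}\cap[M]$ gives
\begin{equation}\label{lower}
\kappa_1(M)\ge\kappa(\pi_1(M)).
\end{equation}

Let $Z\subset M$ be a symplectic submanifold of dimension $2m$, with $r=n-m\ge2$. Denote by $\beta\colon\tM\to M$ the blow-up with centre $Z$ and by $\iota\colon D\to\tM$ the exceptional divisor. Let $[D]\in H^2(\tM)$ be its dual class, and put $h=-\iota^*[D]$. We use the following facts (see \cite{McD,Cav}). The divisor $D$ is a $\CP^{r-1}$-bundle over $Z$, the class $h$ is the hyperplane class on its fibres, $\beta$ is an isomorphism on $\pi_1$, and
\begin{equation}\label{split}
H^k(\tM)=\beta^*H^k(M)\oplus\bigoplus_{i=1}^{r-1}\iota_*\bigl(h^{i-1}H^{k-2i}(Z)\bigr),
\end{equation}
all the maps on the right being injective. For every small $s>0$, the \emph{size} of the blow-up, $\tM$ has a symplectic form in the class $\omega_s=\beta^*\omega-s[D]$. An \emph{iterated blow-up} is the result of finitely many such operations.

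When $Z$ is a point, $[D]$ annihilates $\beta^*H^k(M)$ for $k>0$. So a small blow-up of a point changes neither the radicals $N^k$, nor the cohomology of odd degree, nor the action of $\omega$ on the latter.

Two existence theorems will be needed. For the first one let $(X,\Omega_0)$ be symplectic with integral class. Let $J$ be a compatible almost complex structure, $g$ the corresponding metric, $L$ a Hermitian line bundle with curvature $-2\pi i\Omega_0$, and $F$ a Hermitian vector bundle with connection. Put $F_K=F\otimes L^K$. The holomorphic $1$-jet $(\sigma,\partial\sigma)$ of a section of $F_K$ is a section of $F_K\oplus(T^{*1,0}X\otimes F_K)$. Norms are taken in the metric $Kg$.

\begin{proposition}[Donaldson \cite{Don}, Auroux \cite{Au1,Au2}]\label{auroux}
Let an asymptotically holomorphic sequence of finite Whitney stratifications of closed subsets of these jet bundles be given. Then for large $K$ there are asymptotically holomorphic sections $\sigma$ of $F_K$ whose jets are $\eta$-transverse to the strata. In particular, $|\sigma|,|\nabla\sigma|\le C$ and $|\bar\partial\sigma|\le CK^{-1/2}$. The constants $C,\eta>0$ do not depend on $K$.

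If asymptotically holomorphic sections are uniformly transverse to zero, then for large $K$ their zero set $Z$ is a symplectic submanifold, and the pair $(X,Z)$ is $m$-connected, where $2m=\dim Z$.
\end{proposition}

The first assertion is \cite[Theorem 1.1]{Au2}; the second one is proved in \cite{Au1}.

\begin{proposition}[{Gromov \cite[3.4.2]{Gro}; see \cite[12.1.1]{EM}}]\label{gromov}
Let $f\colon Z\to M$ be a smooth embedding of one symplectic manifold into another, with $\dim Z\le\dim M-4$. Suppose that $f^*[\Omega_M]=[\Omega_Z]$ and that $df$ is homotopic, through real bundle monomorphisms, to a symplectic one. Then $f$ is isotopic to a symplectic embedding.
\end{proposition}

\section{The defects of a blow-up}

It is convenient to write the Lefschetz forms of $\tM$ on a space which does not depend on the size. Consider the graded ring
\[
\mathcal R=H^*(M)\oplus y\,H^*(Z)[y],\qquad \deg y=2,
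\]
in which $H^*(M)$ acts on $H^*(Z)$ by restriction. For $U=a+y\,z(y)\in\mathcal R$ put
\[
U_s=\beta^*a-s\,\iota_*\bigl(z(sh)\bigr)\in H^*(\tM).
\]
Since $\iota^*\iota_*$ is multiplication by $-h$, the map $U\mapsto U_s$ is a ring homomorphism. It sends $\omega+y$ to $\omega_s$.

Denote by $\{U\}$ the integral over $Z$ of the coefficient of $y^r$ in $U$. The fibre integral of $h^i$ is $0$ for $i<r-1$ and $1$ for $i=r-1$. Therefore
\begin{equation}\label{integral}
\int_{\tM}U_s=\int_Ma-s^r\{U\}+O(s^{r+1}).
\end{equation}

Put $W^k=\bigoplus_{i=1}^{r-1}y^iH^{k-2i}(Z)$. By (\ref{split}), the map $U\mapsto U_s$ identifies $H^k(M)\oplus W^k$ with $H^k(\tM)$. By (\ref{integral}), the Lefschetz form of $\tM$ then becomes
\[
(Q^k\oplus0)-s^rR+O(s^{r+1}),\qquad R(U,U')=\{UU'(\omega+y)^{n-k}\}.
\]
The radical of $Q^k\oplus 0$ is $N^k\oplus W^k$. Multiply a basis of this radical by $s^{-r/2}$, keep a basis of a complement, and let $s\to0$. The matrix tends to a block diagonal one, with a nondegenerate block and the block $-R|_{N^k\oplus W^k}$. Hence, for small $s$,
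\begin{equation}\label{nullity}
\kappa_k(\tM)\le\text{the nullity of }R\text{ on }N^k\oplus W^k .
\end{equation}

The next proposition, and the even case of the one after it, are essentially due to Cavalcanti \cite{Cav}.

\begin{proposition}\label{monotone}
If $Z$ is harmonic and $s$ is small, then $\kappa_k(\tM)\le\kappa_k(M)$ for all $k$.
\end{proposition}

\begin{proof}
Division by $y$ identifies $W^k$ with $H^{k-2}(Z\times\CP^{r-2})$, where $y$ is read as the hyperplane class. This product has dimension $2n-4$, and $R|_{W^k}$ is its Lefschetz form for the class $\omega+y$. The product is harmonic, so $R|_{W^k}$ is nondegenerate. Now apply (\ref{nullity}).
\end{proof}

Let $Z$ be harmonic and let $k<n$ be one of the numbers $2m$, $2m-1$. Put $e=2m-k$ and $l=m-e$. Then $\omega^l\colon H^e(Z)\to H^k(Z)$ is an isomorphism. For $a\in H^k(M)$ define $\gamma_a\in H^e(Z)$ by $a|_Z=\gamma_a\omega^l$, and put
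\[
R_Z(a,b)=\int_Z\gamma_a\gamma_b\,\omega^l .
\]

\begin{proposition}\label{drop}
Under these assumptions, for small $s$,
\[
\kappa_k(\tM)\le\kappa_k(M)-\rank\bigl(R_Z|_{N^k}\bigr).
\]
\end{proposition}

\begin{proof}
Put $t=n-k$. Then $t\ge1$ and $t+l=r$. Let
\[
\lambda=\binom{-t}{l}^{-1}\neq 0,\qquad p=\lambda\sum_{i=0}^{l}\binom{-t}{i}\omega^iy^{l-i}.
\]
The term of $p$ not containing $y$ is $\omega^l$. The binomial series for $(1+\omega/y)^{-t}$ shows that
\[
p\cdot(\omega+y)^t\equiv\lambda y^r\pmod{\omega^{l+1}}.
\]
For $a\in N^k$ put $U_a=a+\gamma_a(p-\omega^l)$. This element lies in $N^k\oplus W^k$, because $l\le r-1$. We have $a\omega^t=0$, and $\gamma_a\omega^{l+1}=0$ for reasons of degree. Hence
\[
U_a(\omega+y)^t=\lambda\gamma_ay^r .
\]
It follows that $R(U_a,W^k)=0$ and $R(U_a,U_b)=\lambda R_Z(a,b)$. Thus $R|_{N^k\oplus W^k}$ is the orthogonal sum of $\lambda R_Z|_{N^k}$ and the nondegenerate form $R|_{W^k}$. Apply (\ref{nullity}) again.
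\end{proof}

For even $k$ the defect drops as soon as $\int_Za\ne0$ for some $a\in N^k$. For odd $k$ the centre must have nontrivial first cohomology, even when $M$ is simply connected.

\section{The centres}

The zero sets of Proposition \ref{auroux} have the same cohomology as the ambient manifold in low degrees. For this reason we take them in $M\times B$ and project. The use of bundles having only a top Chern class to vary the homology class of a zero set is borrowed from L\^e \cite{Le}.

\begin{proposition}\label{centres}
Let $n\ge3$ and $1\le m\le n/2$. Let $B$ be a symplectic manifold of positive dimension and $P$ a nonzero polynomial on $H_{2m}(M\times B)$. Then there is an oriented $2m$-dimensional submanifold $Z\subset M\times B$ with the following properties.
\begin{enumerate}
\item $P([Z])\ne0$.
\item The restriction $H^j(M\times B)\to H^j(Z)$ is bijective for $j<m$ and injective for $j=m$.
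\item The projection $f\colon Z\to M$ is an immersion, and $f^*\Omega$ is a symplectic form inducing the given orientation.
\item If $2m<n$, then $f$ is homotopic to an embedding onto a symplectic submanifold. If $2m=n$, then a map homotopic to $f$ lifts to a symplectic embedding $Z'\to M'$, where $Z'$ and $M'$ are arbitrarily small blow-ups of $Z$ and $M$ at finitely many points.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $X=M\times B$, $\dim B=2b$ and $\rho=n+b-m$. Choose a rational symplectic form on $M$ so close to $\Omega$ that $\Omega$ tames some almost complex structure compatible with it. Choose a rational symplectic form and a compatible structure on $B$ as well. Let $\Omega_0$ be an integral multiple of the product form, $\omega_0$ its class, and $J$ the product structure.

\emph{The homology class.} For any $x\in H^{2\rho}(X;\Z)$ there are arbitrarily large integers $N$ and bundles $F$ of rank $\rho$ with
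\[
c_1(F)=\dots=c_{\rho-1}(F)=0,\qquad c_\rho(F)=Nx .
\]
Indeed, the Chern classes give a rational equivalence $BU(\rho)\to\prod_{i\le\rho}K(\Z,2i)$, whose fibre has finite homotopy groups. So the obstructions to lifting the last factor $K(\Z,2\rho)$ to $BU(\rho)$ are classes with finite coefficients. Each of them is killed by the self-map of $K(\Z,2\rho)$ given by a suitable integer. Only finitely many occur on a skeleton of given dimension, which proves the claim.

Regard $P$ as a polynomial on $H^{2\rho}(X)$ by Poincar\'e duality. Take $x$ at which the leading homogeneous part of $P$ does not vanish, and then $N$ with $P(Nx)\ne0$. The zero set of a transverse section of $F_K$ is dual to
\[
c_\rho(F_K)=K^\rho\omega_0^\rho+Nx .
\]
The value of $P$ on this class is a polynomial in $K$ which is nonzero at $K=0$. This gives (1) for large $K$.

\emph{The projection.} In the bundle of $1$-jets of $F_K$ consider the strata
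\[
S_i=\{\sigma=0,\ \dim_\C\ker(\partial\sigma|_{TB})=i\},\qquad 0\le i\le b .
\]
Their union is $\{\sigma=0\}$, and there the derivative does not depend on the connection. In approximately holomorphic product coordinates and trivializations they are thus the standard rank strata of a space of complex matrices. So they form an asymptotically holomorphic Whitney stratification. Let $\sigma$ be given by Proposition \ref{auroux}.

The complex codimension of $S_i$ is $\rho+i(\rho-b+i)$. For $i\ge1$ it is at least
\[
2\rho-b+1=(n+b)+(n-2m+1)>\dim_\C X .
\]
Uniform transversality therefore means that the jet of $\sigma$ stays at a uniform distance from $S_1\cup\dots\cup S_b$, and that $\sigma$ is uniformly transverse to zero. Put $Z=\sigma^{-1}(0)$. Then (2) holds, $Z$ is connected, and $\pi_1(Z)\to\pi_1(M)$ is onto.

Along $Z$ we have $|\nabla\sigma(w)|\ge\eta'|w|$ for $w\in TB$, with $\eta'>0$ independent of $K$. A vector $v=(v_M,v_B)\in TZ$ satisfies $\nabla\sigma(v_B)=-\nabla\sigma(v_M)$. Hence $|v|\le C'|v_M|$ with $C'$ independent of $K$, and $f$ is an immersion. Moreover, there is $v'\in TZ$ with $|v'-Jv|=O(K^{-1/2})|v|$. Since $\Omega$ tames $J$ on $M$, we get $\Omega(v_M,v'_M)>0$ for $v\ne0$ and large $K$. Also $\Omega_0(v,v')>0$. So all convex combinations of $f^*\Omega$ and $\Omega_0|_Z$ are nondegenerate, which proves (3).

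If $2m<n$, a $C^1$-small perturbation of $f$ is an embedding, and (4) follows.

\emph{Double points.} Let $2m=n$, so that $m\ge2$. After a small perturbation $f$ has only transverse double points. Their algebraic number $d$ is given by
\[
2d=f_*[Z]\cdot f_*[Z]-\langle c_m(f^*TM-TZ),[Z]\rangle .
\]
The class $K^{-\rho}f_*[Z]$ tends to a positive multiple of the dual of $(\omega_0|_M)^m$. So the first term grows like a positive multiple of $K^{2\rho}$. Since $f^*TM-TZ=(F_K-TB)|_Z$, the second term is $O(K^{\rho+m})$. As $\rho=m+b>m$, we have $d>0$ for large $K$.

Now $\dim Z\ge4$ and $\pi_1(Z)\to\pi_1(M)$ is onto. So the Whitney trick cancels any two double points of opposite signs. Thus $f$ is regularly homotopic to an immersion with exactly $d$ double points, all positive. Near each of them choose oriented coordinates in which the two oriented sheets are $\C^m\times0$ and $0\times\C^m$. Blowing up these points and their $2d$ preimages gives a smooth embedding $f'\colon Z'\to M'$. Equip $Z'$ and $M'$ with the blow-up forms of $f^*\Omega$ and $\Omega$, all sizes being equal and small. Then $f'^*[\Omega_{M'}]=[\Omega_{Z'}]$.

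It remains to check the condition on $df'$ in Proposition \ref{gromov}. The manifold of complex $m$-frames in $\C^{2m}$ is $2m$-connected. So a complex, hence also a symplectic, monomorphism $TZ'\to f'^*TM'$ exists. Its normal Euler number is $\langle c_m(f'^*TM'-TZ'),[Z']\rangle$. The manifold of real $2m$-frames in $\R^{4m}$ is $(2m-1)$-connected and has $\pi_{2m}=\Z$, a generator changing the normal Euler number by $\pm2$. So real monomorphisms are classified by that number.

We must therefore compare the normal Euler number of $f'$ with the above Chern number. Before the blow-ups the corresponding numbers agree, because $f$ is a symplectic immersion. Each blow-up of a double point changes each number by a universal constant, and the two constants agree because they do so for holomorphic immersions. Hence Proposition \ref{gromov} applies.
\end{proof}

\section{Harmonic centres}

By Proposition \ref{centres}, the Lefschetz forms of $Z$ are the forms
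\[
\Lambda^j_c(u,u')=\langle uu'\omega^{m-j},c\rangle,\qquad u,u'\in H^j(M\times B),\quad j<m,
\]
for $c=[Z]$. Here $\omega$ is pulled back from $M$. So it is enough to find $B$ for which these forms are nondegenerate for generic $c$. We write $c(\cdot)$ for $\langle\,\cdot\,,c\rangle$.

\begin{proposition}\label{harmonic}
Let $2\le k<n$ and $N^k\ne0$. Suppose that $\kappa_i(M)=0$ for $2\le i<k$, that $\omega^{n-2}$ is injective on $H^1(M)$, and that $b_k$ is even if $k$ is odd. Put $m=\lceil k/2\rceil$. Then $B$ and $P$ can be chosen so that the manifold $Z$ of Proposition \ref{centres} is harmonic and $R_Z|_{N^k}\ne0$.
\end{proposition}

\begin{proof}
The hypotheses imply that
\begin{equation}\label{inj}
\omega^{m-j}\ \text{is injective on}\ H^i(M)\quad\text{for}\quad 0\le i\le j<m .
\end{equation}
Let $Y_j\subset\CP^{j+1}$ be a smooth hypersurface, whose degree will be chosen below. Its cohomology is the sum of the span of the powers of the hyperplane class and of the primitive part, which lies in degree $j$. The hyperplane class annihilates the primitive part. The dimension of the latter tends to infinity with the degree. Put
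\[
B=M\times\prod_{j=1}^{m-1}(Y_j)^{2m}.
\]
The Betti numbers of odd degree of $M\times M$ and of the $Y_j$ are even. So the same holds for $M\times B$.

\emph{The forms $\Lambda^j_c$.} Fix $j$ with $0<j<m$. By the K\"unneth formula,
\[
H^j(M\times B)=V\oplus X_1\oplus\dots\oplus X_{2m},
\]
where $X_i$ is the primitive part of the $i$-th copy of $Y_j$, and $V$ is the sum of the other summands. Take K\"unneth bases, using powers of the hyperplane classes for the non-primitive parts. The number $\dim V$ does not depend on the degrees of $Y_j,\dots,Y_{m-1}$. So the degrees can be chosen one after another in such a way that $\dim X_i\ge\dim V+3$ for each $j$.

Call a pair of basis vectors \emph{free} in either of the following two cases:
\begin{itemize}
\item they belong to two different spaces $X_i$, $X_{i'}$;
\item one belongs to $X_i$, and the other belongs to $V$ and has the factor $1$ in the $i$-th copy of $Y_j$.
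\end{itemize}
By (\ref{inj}), the classes $uu'\omega^{m-j}$ of the free pairs $\{u,u'\}$ are linearly independent. They lie in K\"unneth summands having a primitive factor from a copy of $Y_j$. The product of any other two basis vectors, equal or not, lies in the summands having no such factor. Let $c$ vanish on the latter summands. Then $\Lambda^j_c$ can be prescribed at will on free pairs, and it vanishes on the others.

A basis vector of $V$ has a factor different from $1$ in at most $j/2<2m$ copies of $Y_j$. So the basis vectors of $V$ can be put in free pairs with distinct basis vectors of the $X_i$. If an odd number of vectors is left, then $j$ is even. In that case set aside three of them, taken from different $X_i$. There are at least four spaces $X_i$, of equal dimension, and at most $\dim X_1$ of their basis vectors have been used. Hence no $X_i$ contains more than half of the remaining vectors, and these can be grouped in free pairs.

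Give $\Lambda^j_c$ the value $\pm1$ on the chosen pairs, the value $1$ on the three pairs formed from the vectors set aside, and the value $0$ elsewhere. This form is nondegenerate. Thus $\Delta_j(c)=\det\Lambda^j_c$ is a nonzero polynomial. So is $\Delta_0(c)=c(\omega^m)$. Put $\Delta=\Delta_0\cdots\Delta_{m-1}$. If $\Delta([Z])\ne0$, then $Z$ is harmonic.

\emph{Even $k$.} Take a nonzero $a\in N^k$ and put $P(c)=\Delta(c)\,c(a)$. Then
\[
R_Z(a,a)=\Bigl(\int_Za\Bigr)^2\Big/\int_Z\omega^m\ne0 .
\]

\emph{Odd $k$.} Now $k=2m-1$ and $m\ge2$. By (\ref{parity}), $N^k$ contains two independent classes $a,b$. They remain independent modulo $\omega^{m-1}H^1(M)$. Indeed, if $\omega^{m-1}\gamma\in N^k$, then $\omega^{n-m}\gamma=0$, whence $\omega^{n-2}\gamma=0$ and $\gamma=0$.

For $\Delta_1(c)\ne0$ define $\gamma_a(c)\in H^1(M\times B)$ by
\[
\Lambda^1_c(\gamma_a(c),u)=c(au)\quad\text{for all }u\in H^1(M\times B),
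\]
and define $\gamma_b(c)$ in the same way. Then $\varphi(c)=\Lambda^1_c(\gamma_a(c),\gamma_b(c))$ is a rational function of $c$, the product $\Delta_1\varphi$ is a polynomial, and $\varphi([Z])=R_Z(a,b)$.

To see that $\varphi\not\equiv0$, repeat the above construction for $j=1$. Let $x_1,x_2$ be one of the chosen pairs lying in $\bigoplus X_i$. Only the values of $c$ on $\omega^{m-1}H^1(M)\otimes X_i$ were prescribed within the summand $H^k(M)\otimes X_i$. So we may require in addition that
\[
c(ax)=\Lambda^1_c(x_1,x),\qquad c(bx)=\Lambda^1_c(x_2,x)\qquad\text{for }x\in\textstyle\bigoplus X_i .
\]
The same equalities hold for $x\in V$, since both sides vanish. Thus $\gamma_a(c)=x_1$, $\gamma_b(c)=x_2$ and $\varphi(c)=\pm1$. Take $P=\Delta\varphi$.
\end{proof}

\section{Reduction theorems}

The preceding propositions now combine into the main result.

\begin{theorem}\label{main}
Let $M$ be a closed connected symplectic manifold of dimension $2n\ge6$ with fundamental group $\pi$. Then $M$ has an iterated blow-up $\tM$ such that
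\[
\kappa_1(\tM)=\kappa(\pi),\qquad \kappa_k(\tM)=0\quad\text{for all }k\ne1 .
\]
All centres have real dimension at most $n$, and all sizes can be taken arbitrarily small.
\end{theorem}

By (\ref{lower}) no symplectic manifold with fundamental group $\pi$ has smaller defects.

\begin{proof}
After each blow-up the new manifold is again called $M$. When $2m=n$, Proposition \ref{centres} replaces $Z\to M$ by $Z'\to M'$. This replacement consists of blow-ups of points. It affects neither the spaces $N^k$, nor the cohomology of odd degree, nor the harmonicity of the centre, nor the form $R_Z$. So we do not distinguish this case below.

\emph{Step 1: parity.} Suppose that $b_k(M)$ is odd for some odd $k$ with $3\le k<n$. Take the largest such $k$ and put $m=(k+1)/2$, so that $2\le m\le n/2$. Let $B$ be either the $2$-torus or the Kodaira--Thurston manifold \cite{Thu}, which has $b_1=3$, chosen so that $b_1(M\times B)$ is odd. Proposition \ref{centres} with $P=1$ gives a centre $Z$ for which $b_1(Z)=b_{2m-1}(Z)$ is odd.

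Let $j$ be odd, with $k\le j<n$. Since $j-2(r-1)\le2m-n+1\le1$, formula (\ref{split}) gives
\[
b_j(\tM)-b_j(M)=b_1(Z)+b_3(Z)+\dots+b_{j-2}(Z).
\]
The sum of all Betti numbers of $Z$ of odd degree is even, because the Poincar\'e pairing is skew on the odd part of $H^*(Z)$. So the right-hand side is even for $j>k$ and odd for $j=k$. After finitely many such blow-ups $b_j(M)$ is even for every odd $j$ with $3\le j<n$.

All centres used from now on are harmonic. By (\ref{parity}) and (\ref{split}), this evenness is preserved.

\emph{Step 2: degree one.} Apply Proposition \ref{centres} with $m=1$ and $B$ the $2$-torus. For $P$ take a minor of order $b_1(M)-\kappa(\pi)$ of the form $\langle ab,c\rangle$ on $H^1(M)$ which is not identically zero in $c$. We obtain a symplectic surface $Z\subset M$ such that $H^1(M)\to H^1(Z)$ is injective and the form $\int_Zab$ has nullity $\kappa(\pi)$ on $H^1(M)$. Here $r=n-1$, and the Lefschetz form on $H^1(\tM)=H^1(M)$ is exactly
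\[
Q^1(a,b)-s^{n-1}\int_Zab .
\]
For all but finitely many $s$ its nullity is at most $\kappa(\pi)$. So $\kappa_1(\tM)=\kappa(\pi)$ for small $s$, by (\ref{lower}).

Moreover, for a nonzero $\gamma\in H^1(M)$ the class $\gamma\,\omega_s^{n-2}$ restricts on $D$ to $\gamma|_Z\,(sh)^{r-1}\ne0$. Thus $\omega_s^{n-2}$ is injective on $H^1(\tM)$. This property survives further small blow-ups, since $\beta^*$ is injective and the condition is open.

\emph{Step 3: higher degrees.} Let $k\ge2$ be the least index with $\kappa_k(M)\ne0$, if there is one. By Steps 1 and 2 the hypotheses of Proposition \ref{harmonic} hold. Blow up the resulting centre with small size. By Proposition \ref{monotone} no defect increases, and by Proposition \ref{drop} the defect $\kappa_k$ decreases. So after finitely many steps $\kappa_2=\dots=\kappa_{n-1}=0$. By (\ref{lower}), $\kappa_1$ remains equal to $\kappa(\pi)$.
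\end{proof}

\subsection{The Brylinski conjecture}

\begin{theorem}\label{bry}
For a closed connected symplectic manifold $M$ of dimension at least six with fundamental group $\pi$, the following conditions are equivalent.
\begin{enumerate}
\item Some iterated blow-up of $M$ is harmonic.
\item Some closed harmonic manifold has fundamental group $\pi$.
\item Some linear functional on $H^2(\pi)$ makes the cup product on $H^1(\pi)$ nondegenerate.
\end{enumerate}
\end{theorem}

\begin{proof}
Blow-ups preserve the fundamental group, so (1) implies (2). Condition (3) says that $\kappa(\pi)=0$. It follows from (2) by (\ref{lower}), and it implies (1) by Theorem \ref{main}.
\end{proof}

Condition (2) shows that nothing more is gained by allowing blow-downs and deformations as well.

\begin{corollary}
Every closed symplectic manifold with $b_1=0$ has a harmonic iterated blow-up.
\end{corollary}

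In dimension at most four such a manifold is already harmonic.

\begin{example}
A symplectic nilmanifold is harmonic only if it is a torus \cite{BG}. For the Iwasawa manifold, $H^1$ is spanned by the real and imaginary parts of $dz_1,dz_2$. The kernel of the cup product $\Lambda^2H^1\to H^2$ is spanned by the real and imaginary parts of $dz_1\wedge dz_2$. The K\"ahler bivector of $\C^2$ annihilates this kernel and is nondegenerate. So the Iwasawa manifold, with any symplectic form, has a harmonic blow-up. On the other hand, a manifold with a nontrivial free fundamental group never has one.
\end{example}

The remaining obstruction disappears when blow-ups are replaced by maps of positive degree. This refines the symplectic domination theorem of Fine and Panov \cite{FP}.

\begin{corollary}
Every closed connected oriented manifold of even dimension receives a map of positive degree from a closed harmonic symplectic manifold.
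\end{corollary}

\begin{proof}
By \cite[Theorem 1]{FP} the given manifold receives a map of positive degree from a closed symplectic manifold $M$. Let $\dim M=2n$; we may assume that $n\ge2$. The fundamental group of $M\times M$ has defect zero, since the two copies of $H^1(M)$ can be paired with each other. Let $X$ be a harmonic blow-up of $M\times M$, with symplectic class $\omega_X$. Let $v\in H^{2n}(X)$ be the pull-back of the orientation class of the first factor. If the sizes are small, then $\int_Xv\,\omega_X^n>0$.

Both this inequality and harmonicity are open conditions. So, after a perturbation and a rescaling, $\omega_X$ is integral. Let $Z$ be the zero set of a section of $(L^K)^{\oplus n}$ given by Proposition \ref{auroux}. For $j<n$ we have $H^j(Z)=H^j(X)$, and the Lefschetz form of $Z$ is $K^n$ times that of $X$. Hence $Z$ is harmonic. Its projection to $M$ has degree $K^n\int_Xv\,\omega_X^n>0$.
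\end{proof}

\section{Associated spectral sequence}

Let $E_r^{p,q}$ be the spectral sequence of \cite{DV}, defined by the filtration of the de Rham complex by the ideals generated by the powers of $\Omega$. After blowing up, all its rows below the top one are given by the same formula as for a K\"ahler manifold, whatever the fundamental group.

\begin{corollary}
For the manifold $\tM$ constructed in Theorem \ref{main},
\[
\dim E_r^{p,q}=b_{q-p}(\tM)-b_{q-p-2}(\tM),\qquad 0\le p\le q<n,\quad 1\le r\le\infty .
\]
\end{corollary}

\begin{proof}
Write $H^j=H^j(\tM)$, and let $\Omega$ and $\omega$ refer to $\tM$. By Theorem \ref{main} and Step 2 of its proof, $\omega^i$ is injective on $H^j$ whenever $i+j<n$. The exact sequence of \cite[Theorem 1]{DV} presents $E_1^{p,q}$, $q<n$, as an extension of $\ker(\omega|_{H^{q-p-1}})$ by $H^{q-p}/\omega H^{q-p-2}$. The kernel vanishes, which gives the formula for $r=1$.

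Multiplication by $\Omega^p$ is injective on forms of degree at most $n-p$. So, if $\deg\alpha<n-p$ and $\Omega^p\wedge\alpha$ is closed, then $\alpha$ is closed. Hence
\[
E_\infty^{p,q}=\omega^pH^{q-p}/\omega^{p+1}H^{q-p-2},\qquad q<n .
\]
This space has the same dimension as $E_1^{p,q}$, and the formula follows for all $r$.
\end{proof}

\section{Complements}

We end with some comments on the scope of Theorem \ref{main}.
\begin{itemize}
\item In dimension four only points can be blown up, and this does not change the defects. A small deformation does the work instead. The class $\omega\cap[M]$ then runs over an open subset of $H_2(M)$, so a generic nearby form has $\kappa_1=\kappa(\pi)$.
\item In higher dimensions deformations are not enough, as the Iwasawa manifold shows. Harmonic centres are not enough either. By (\ref{parity}) and (\ref{split}) they cannot repair McDuff's simply connected example \cite{McD}, which has $b_3=3$. So Step 1 of the proof cannot be omitted.
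\item The argument concerns the Lefschetz maps only. It produces no Hodge structure on $H^*(\tM)$, and it does not decide whether $M$ itself is harmonic. It shows that, in dimension at least six, every obstruction to harmonicity which is invariant under blow-ups vanishes when $\kappa(\pi_1(M))=0$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Au1} D. Auroux, \emph{Asymptotically holomorphic families of symplectic submanifolds}, Geom. Funct. Anal. \textbf{7} (1997), 971--995.

\bibitem{Au2} D. Auroux, \emph{Estimated transversality in symplectic geometry and projective maps}, in: Symplectic Geometry and Mirror Symmetry (Seoul, 2000), World Scientific, 2001, 1--30.

\bibitem{BG} C. Benson, C. Gordon, \emph{K\"ahler and symplectic structures on nilmanifolds}, Topology \textbf{27} (1988), 513--518.

\bibitem{Bry} J.-L. Brylinski, \emph{A differential complex for Poisson manifolds}, J. Differential Geom. \textbf{28} (1988), 93--114.

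\bibitem{Cav} G. R. Cavalcanti, \emph{The Lefschetz property, formality and blowing up in symplectic geometry}, Trans. Amer. Math. Soc. \textbf{359} (2007), 333--348.

\bibitem{DV} C. Di Pietro, A. M. Vinogradov, \emph{A spectral sequence associated with a symplectic manifold}, arXiv:math/0611138.

\bibitem{Don} S. K. Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. \textbf{44} (1996), 666--705.

\bibitem{EM} Y. Eliashberg, N. Mishachev, \emph{Introduction to the $h$-Principle}, Amer. Math. Soc., 2002.

\bibitem{FMU} M. Fern\'andez, V. Mu\~noz, L. Ugarte, \emph{Weakly Lefschetz symplectic manifolds}, arXiv:math/0404479.

\bibitem{FP} J. Fine, D. Panov, \emph{Symplectic domination}, arXiv:1905.05671.

\bibitem{Gom} R. E. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. \textbf{142} (1995), 527--595.

\bibitem{Gro} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.

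\bibitem{JR} F. E. A. Johnson, E. G. Rees, \emph{On the fundamental group of a complex algebraic manifold}, Bull. London Math. Soc. \textbf{19} (1987), 463--466.

\bibitem{Le} H. V. L\^e, \emph{Realizing homology classes by symplectic submanifolds}, preprint, 2005.

\bibitem{Mat} O. Mathieu, \emph{Harmonic cohomology classes of symplectic manifolds}, Comment. Math. Helv. \textbf{70} (1995), 1--9.

\bibitem{McD} D. McDuff, \emph{Examples of simply-connected symplectic non-K\"ahlerian manifolds}, J. Differential Geom. \textbf{20} (1984), 267--277.

\bibitem{Thu} W. P. Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. \textbf{55} (1976), 467--468.

\bibitem{Yan} D. Yan, \emph{Hodge structure on symplectic manifolds}, Adv. Math. \textbf{120} (1996), 143--154.

\end{thebibliography}

\end{document}
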